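\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}

\begin{document}
\title{\textbf{Zeros of Dirichlet $L$-functions and the Riemann hypothesis for cusp forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We average the zeros of Dirichlet $L$-functions over characters and conductors, weighting each character by the square of its Gauss sum. We prove an explicit formula that expresses this average through the zeros of the $L$-functions of holomorphic and Maass cusp forms. It follows that the $L$-functions of newforms with trivial character have a common zero-free half-plane if and only if the average, with its twists, has a power saving. The Riemann hypothesis for these $L$-functions is equivalent to an asymptotic formula with a square-root error term. Without any hypothesis on cusp forms, we save a factor $\exp(-c\sqrt{\log Q})$, and we show that the zeros of $\zeta(s)$ produce a secondary term far above square-root size.
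\end{abstract}

\section{Introduction}
Let $\chi$ be a primitive character modulo $q$ with $\chi(-1)=(-1)^a$, $a\in\{0,1\}$, and let $\tau(\chi)$ be its Gauss sum. The functional equation reads $L(s,\chi)=X(s,\chi)L(1-s,\overline\chi)$, where
\begin{equation}\label{fe}
X(s,\chi)=i^{-a}\tau(\chi)q^{-s}\pi^{s-1/2}\frac{\Gamma((1-s+a)/2)}{\Gamma((s+a)/2)}.
\end{equation}
Conrey, Iwaniec and Soundararajan \cite{CIS} showed that, on average over $\chi$ and $q$, at least 56\% of the zeros are simple and on the critical line. Sono \cite{So} obtained 60.44\%, and 61.07\% without simplicity. Alp\"oge and Furman \cite{AF} passed two thirds for each fixed character. In November 2026 Alp\"oge, with Claude, proved that every non-trivial zero of every Dirichlet $L$-function has the form $\rho=1/2+i\gamma$ with $\gam ma$ real (see \cite{Ba,Liu}). We use this theorem throughout.

The question is still open in degree two. By a \emph{newform} we mean a primitive cusp form $f$ on some $\Gamma_0(N)$ with trivial character, either holomorphic or a Maass form of weight zero. We normalize $L(s,f)$ to have critical line $\Re(s)=1/2$. Positive proportions of critical zeros are known, for example for single holomorphic forms \cite{Ha} and on average over twists \cite{CKLT}. For general $f$, no zero-free half-plane $\Re(s)>1-\delta$ is known.

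Linnik \cite{Lin} and Sprind\v zuk \cite{Sp} found that, under the Riemann hypothesis, the real parts of the zeros of Dirichlet $L$-functions are governed by the ordinates of the zeros of $\zeta(s)$. We prove a theorem of this kind that passes from degree one to degree two. The closest earlier work is that of Iwaniec, Luo and Sarnak \cite{ILS}. They expanded Kloosterman sums into Dirichlet characters in order to study low-lying zeros. They also observed that a hypothesis on sums of $e(2\sqrt p/c)$ over primes has consequences of quasi-Riemann type for forms of large weight. The results below are equivalences, and they concern every zero of every newform.

Let $g(x,u)$ be a smooth function on $(0,\infty)^2$ that vanishes unless $1\le u\le2$. Put
\[
\|g\|_B=\max_{0\le i,j\le B}\sup_{x,u}(x+x^{-1})^B|\partial_x^i\partial_u^jg(x,u)|,\qquad
F(x,s)=\int_0^\infty g(x,u)u^{s-1}du.
\]
For $Q\ge2$ and positive integers $r,d$, define
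\begin{equation}\label{G}
\cG_{r,d}(Q;g)=\sum_{q\equiv0\,(d)}\frac1{\varphi(q)}\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\,q)}\frac{\tau(\overline\chi)^2}{q}\,\overline\chi(r)\sum_{\rho}F\Big(\frac qQ,\rho\Big)Q^{2i\gamma}.
\end{equation}
Here $*$ restricts the sum to primitive characters, and $\rho$ runs over the non-trivial zeros of $L(s,\chi)$ with multiplicity. The trivial bound is $O(Q\log Q)$.

At a simple zero we have $L'(\rho,\chi)=-X(\rho,\chi)\overline{L'(\rho,\chi)}$. By (\ref{fe}), the phase $\tau(\overline\chi)^2q^{-1}Q^{2i\gamma}$ therefore equals $\exp(-4i\arg L'(\rho,\chi))$ times a unimodular function of $q/Q$, $\gamma$ and $a$. So (\ref{G}) measures the equidistribution of $\arg L'(\rho,\chi)$. Its random matrix analogue is the mean of $\det(U)^{-2}\mathrm{tr}(U^j)$ over a large unitary group, and this mean is zero.

\begin{thm}\label{T1}
The following are equivalent.
\begin{itemize}
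\item[(i)] There is $\delta>0$ such that $L(s,f)\ne0$ in $\Re(s)>1-\delta$ for every newform $f$ of every level.
\item[(ii)] There are $\delta'>0$ and $A$ such that, for all $g,r,d$ and $Q\ge2$,
\[
\cG_{r,d}(Q;g)\ll\|g\|_A(rd)^AQ^{1-\delta'}.
\]
\end{itemize}
\end{thm}

The exponents match exactly, level by level, once imprimitive characters are included. Put
\begin{equation}\label{K}
\cK_{r,d}(Q;g)=\sum_{c\equiv0\,(d)}\frac1{\varphi(c)}\sum_{\chi\,(\mathrm{mod}\,c)}\frac{\tau(\overline\chi)^2}{c}\,\overline\chi(r)\sum_{\rho}F\Big(\frac cQ,\rho\Big)Q^{2i\gamma},
\end{equation}
where $\rho$ runs over the non-trivial zeros of $L(s,\chi^*)$ and $\chi^*$ is the primitive character inducing $\chi$. In (\ref{E}) we define an explicit integral $\cE_{r,d}(Q;g)$. It involves only Bessel functions and Dirichlet $L$-functions of conductor dividing $rd$, and it is $O(Q^{1/2+\varepsilon})$. Below, $B_0$ is a sufficiently large absolute constant.

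\begin{thm}\label{T2}
Fix $N\ge1$, $B\ge B_0$ and $1/2\le\theta<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $L(s,f)\ne0$ in $\Re(s)>\theta$ for every newform $f$ of level dividing $N$.
\item[(ii)] For every $g$ with $\|g\|_B<\infty$ and every $\varepsilon>0$,
\[
\cK_{1,N}(Q;g)=-\cE_{1,N}(Q;g)+O_{g,N,\varepsilon}(Q^{2\theta-1+\varepsilon}).
\]
\end{itemize}
In particular, the Riemann hypothesis for these newforms is equivalent to the error term $O(Q^\varepsilon)$.
\end{thm}

The sum (\ref{K}) runs over about $Q^2$ characters, each of weight about $1/Q$, so $Q^\varepsilon$ represents square-root cancellation. The next theorem needs no hypothesis on cusp forms. Its second part shows that $\cE$ cannot be left out.

\begin{thm}\label{T3}
There is an absolute constant $c_0>0$ such that
\[
\cG_{1,1}(Q;g)\ll\|g\|_{B_0}Q\exp(-c_0\sqrt{\log Q}).
\]
For every $B\ge B_0$ there is a function $g$ with $\|g\|_B<\infty$ and
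\[
\limsup_{Q\to\infty}Q^{-1/2}|\cK_{1,1}(Q;g)|>0.
\]
\end{thm}

These results fall short of a zero-free half-plane for $L(s,f)$: we do not prove either statement in Theorem \ref{T1}. Nor do we improve the known proportions of simple zeros, for which see \cite{Xu}. What we prove is that the horizontal distribution of zeros in degree two is determined, with the exact exponent, by the vertical distribution in degree one.

All three theorems follow from the explicit formula in Proposition \ref{P}. Its proof passes from squares of Gauss sums to Kuznetsov's formula, a route used for moments in \cite{BHKM}. The converse implications also need a test function that isolates one weight or one Laplace eigenvalue. This is constructed in the Appendix.

\section{Rewriting the sum over zeros}
Put $g_k(x,u)=g(kx,u)$ for $k\ge1$, so that $\|g_k\|_B\le k^{2B}\|g\|_B$. Two integrations by parts give $F(x,\rho)\ll\|g\|_2(1+x)^{-2}(1+|\gamma|)^{-2}$. Hence
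\begin{equation}\label{triv}
\cG_{r,d}(Q;g_k),\ \cK_{r,d}(Q;g_k)\ll\|g\|_2\,Q\log Q
\end{equation}
uniformly in $r,d,k$. Both sums vanish unless $(r,d)=1$.

\begin{lem}\label{L1}
We have
\begin{align}
\cK_{r,d}(Q;g)&=\sum_{(k,r)=1}\frac{\mu^2(k)}{k\varphi(k)}\,\cG_{rk^2,\,d/(d,k)}(Q;g_k),\label{KG}\\
\cG_{r,d}(Q;g)&=\sum_{(k,r)=1}\frac{\mu(k)}{k\varphi(k)}\,\cK_{rk^2,\,d/(d,k)}(Q;g_k).\label{GK}
\end{align}
In each series the terms with $k>K\ge1$ contribute $O(\|g\|_2K^{-1}Q\log Q)$.
\end{lem}
\begin{proof}
Let $\chi$ have modulus $c=qk$ and conductor $q$. Then $\tau(\overline\chi)=\mu(k)\overline{\chi^*}(k)\tau(\overline{\chi^*})$. This vanishes unless $k$ is square-free and prime to $q$, and in that case $\varphi(c)=\varphi(q)\varphi(k)$. The condition $d\mid qk$ is equivalent to $d/(d,k)\mid q$. This proves (\ref{KG}).

Now insert (\ref{KG}) into the right side of (\ref{GK}). For square-free $n$ prime to $r$, the coefficient of $\cG_{rn^2,d/(d,n)}(Q;g_n)$ is $(n\varphi(n))^{-1}\sum_{k\mid n}\mu(k)$. This proves (\ref{GK}). The last assertion follows from (\ref{triv}).
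\end{proof}

For smooth $V$ supported in $[1,2]$, put $\widetilde V(s)=\int V(u)u^{s-1}du$. For primitive $\chi$ and $y\ge4$, the classical explicit formula states that
\begin{equation}\label{ef}
\sum_m\Lambda(m)\chi(m)V\Big(\frac my\Big)=\delta_\chi y\widetilde V(1)-\sum_\rho\widetilde V(\rho)y^\rho-\sum_\eta\widetilde V(\eta)y^\eta.
\end{equation}
Here $\delta_\chi$ is $1$ for the trivial character and $0$ otherwise, and $\eta$ runs over the trivial zeros. The last sum is $O(\sup|V|)$.

Write $S(m,n;c)$ for the Kloosterman sum. We use Weil's bound $S(m,1;c)\ll c^{1/2+\varepsilon}$, valid for all integers $m$.

\begin{lem}\label{L2}
Let $(r,d)=1$ and $N=rd$. Then
\[
\cK_{r,d}(Q;g)=-\frac1Q\sum_{(m,N)=1}\Lambda(m)\sum_{\substack{c\equiv0\,(d)\\(c,r)=1}}\frac{S(m\overline r,1;c)}{c}\,g\Big(\frac cQ,\frac m{Q^2}\Big)+O(\|g\|_2\log2N).
\]
\end{lem}
\begin{proof}
Apply (\ref{ef}) to $\chi^*$ with $y=Q^2$ and $V=g(c/Q,\cdot)$, noting that $y^\rho=Q\cdot Q^{2i\gamma}$. By orthogonality,
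\begin{equation}\label{orth}
\frac1{\varphi(c)}\sum_{\chi\,(\mathrm{mod}\,c)}\tau(\overline\chi)^2\chi(n)=S(n,1;c)\qquad((n,c)=1).
\end{equation}
So the prime powers $m$ with $(m,cN)=1$ give the stated terms. We estimate what remains.

For the principal character $\tau(\overline\chi)^2=\mu^2(c)$. Its pole and its trivial zeros contribute
\[
\ll\|g\|_2\,Q\sum_c\frac{\min(1,c/Q)^2}{c\varphi(c)}\ll\|g\|_2.
\]
For the other characters modulo $c$, the sum over $\eta$ equals $\alpha+\beta\chi(-1)$, where $\alpha,\beta\ll\|g\|_2(1+c/Q)^{-2}$ do not depend on $\chi$. We restore the principal character, at a cost smaller than the last bound. Then (\ref{orth}) turns these terms into $\alpha S(\overline r,1;c)+\beta S(-\overline r,1;c)$.

If $m$ is a power of a prime $p\mid c$, then
\[
\frac1{\varphi(c)}\sum_{\chi\,(\mathrm{mod}\,c)}\tau(\overline\chi)^2\overline\chi(r)\chi^*(m)
\]
is zero when $p^2\mid c$, and equals $(p-1)^{-1}S(m\overline{rp^2},1;c/p)$ otherwise. The sum of $\Lambda(m)$ over $Q^2\le m\le2Q^2$ with $(m,cN)>1$ is at most $2\log cN$. By Weil's bound, the trivial zeros and the terms with $(m,cN)>1$, on either side of the asserted identity, contribute
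\[
\ll\frac{\|g\|_2}{Q}\sum_c\frac{c^{-1/2+\varepsilon}\log2cN}{(1+c/Q)^2}\ll\|g\|_2\log2N.\qedhere
\]
\end{proof}

\section{The use of Kuznetsov's formula}
In this section $(r,d)=1$ and $N=rd$. Let $\fa$ be the cusp $1/d$ of $\Gamma_0(N)$, with the Atkin--Lehner scaling matrix $\sigma_\fa$. When $r=1$ we take $\fa=\infty$.

Choose orthonormal bases of the Maass cusp forms and of the holomorphic cusp forms of each even weight, consisting of eigenfunctions of the $T_n$ with $(n,N)=1$. Let $\mathcal B$ be their union. A Maass form $f$ has eigenvalue $1/4+t_f^2$, with $|\Im(t_f)|\le1/4$ by Selberg's theorem. A holomorphic form has weight $k_f$. Put $T_f=1+|t_f|$ or $T_f=k_f$ accordingly.

Let $\nu_{f,\mathfrak b}(n)$ be the $n$th Fourier coefficient of $f$ at the cusp $\mathfrak b$, multiplied by $(\cosh\pi t_f)^{-1/2}$ or by $(\Gamma(k_f-1)/(4\pi n)^{k_f-1})^{1/2}$. Put $w_f=\overline{\nu_{f,\fa}(1)}\,\nu_{f,\infty}(1)$. We write $\lambda_f(n)$ and $L(s,f)$ for the eigenvalues and the $L$-function of the newform underlying $f$.

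Let $\varphi_\fc(n,s)$ be the arithmetic part of the $n$th Fourier coefficient at $\infty$ of the Eisenstein series $E_\fc(z,s)$. Since $\sigma_\fa$ normalizes $\Gamma_0(N)$, there is a cusp $\fc'$ with $E_\fc(\sigma_\fa z,s)=E_{\fc'}(z,s)$.

For a function $\phi$ on $(0,\infty)$, define
\[
\check\phi(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty(J_{2it}(x)-J_{-2it}(x))\phi(x)\frac{dx}x,\qquad
\dot\phi(k)=\frac{(k-1)i^k}{\pi}\int_0^\infty J_{k-1}(x)\phi(x)\frac{dx}x.
\]
Write $\phi[f]$ for $\check\phi(t_f)$ or $\dot\phi(k_f)$.

\begin{lem}[Kuznetsov; Deshouillers and Iwaniec]\label{L3}
Suppose that $\phi$ is smooth and $\phi^{(j)}(x)\ll(x+x^{-1})^{-3}$ for $j\le3$. For $(m,N)=1$,
\begin{align*}
&\sum_{\substack{c\equiv0\,(d)\\(c,r)=1}}\frac{S(m\overline r,1;c)}{c\sqrt r}\,\phi\Big(\frac{4\pi\sqrt m}{c\sqrt r}\Big)\\
&\qquad=\sum_{f\in\mathcal B}w_f\lambda_f(m)\phi[f]+\frac1\pi\sum_\fc\int_{\mathbb R}m^{it}\varphi_\fc(m,\tfrac12+it)\overline{\varphi_{\fc'}(1,\tfrac12+it)}\,\check\phi(t)dt.
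\end{align*}
Moreover $\sum_{T_f\le T}|w_f|\ll T^2$, with an absolute implied constant.
\end{lem}
See \cite[Theorems 1 and 2]{DI} and \cite[Chapter 9]{Iw}. The Kloosterman sums for this pair of cusps are computed in \cite{KY}.

For $\fc=v/w$, with $w\mid N$ and $z=(w,N/w)$, we have (see \cite{DI})
\[
\varphi_\fc(n,s)=\Big(\frac z{wN}\Big)^s\sum_{(l,N/w)=1}l^{-2s}\sum_{\substack{b\,(\mathrm{mod}\,lw),\ (b,lw)=1\\ lb\equiv v\,(\mathrm{mod}\,z)}}e\Big(-\frac{nb}{lw}\Big).
\]
Let $(n,N)=1$, and detect the congruence by characters $\psi$ modulo $z$. The resulting Gauss sum modulo $lw$ vanishes unless $(l,w)=1$. In that case it is $\psi(l)\overline\psi(n)$ times a Ramanujan sum modulo $l$ times a Gauss sum modulo $w$. Summing over $l$ gives
\begin{equation}\label{eis}
n^{it}\varphi_\fc(n,\tfrac12+it)=\ell_\fc^{-1/2-it}\sum_{\psi\,(\mathrm{mod}\,z)}\frac{\kappa_{\fc,\psi}}{L_N(1+2it,\psi^2)}\sum_{ab=n}\psi(a)\overline\psi(b)\Big(\frac ba\Big)^{it}.
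\end{equation}
Here $1\le\ell_\fc\le N^2$ and $|\kappa_{\fc,\psi}|\le N$, and the subscript $N$ removes the Euler factors at the primes dividing $N$. Let $\kappa_\fc$ be the coefficient of the principal character, and put
\[
D(t)=\sum_\fc\frac{\kappa_\fc\,\ell_\fc^{-1/2-it}}{\zeta_N(1+2it)}\,\overline{\varphi_{\fc'}(1,\tfrac12+i\overline t)}.
\]
From now on $C$ denotes an absolute constant, not always the same. The Riemann hypothesis for Dirichlet $L$-functions gives $1/L_N(s,\psi^2)\ll_\varepsilon(N(2+|s|))^\varepsilon$ for $\Re(s)\ge1/2+\varepsilon$. Hence $D$ is holomorphic in $|\Im(t)|<1/4$, and
\begin{equation}\label{D}
D(t)\ll_\varepsilon N^C(1+|t|)\qquad(|\Im(t)|\le1/4-\varepsilon).
\end{equation}
For $N=1$ we have $D(t)=1/(\zeta(1+2it)\zeta(1-2it))$.

Given $g$, put
\[
\phi_u(x)=g\Big(\frac{4\pi\sqrt u}{x\sqrt r},u\Big),\qquad V_f(u)=\phi_u[f],
\]
and define
\begin{equation}\label{E}
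\cE_{r,d}(Q;g)=\frac{Q\sqrt r}{\pi}\int_1^2\int_{\mathbb R}\check\phi_u(t)\big((Q^2u)^{it}+(Q^2u)^{-it}\big)D(t)\,dt\,du.
\end{equation}

\begin{lem}\label{L4}
If $B_0$ is large enough, then for $0\le j\le4$, $|\Im(t)|\le1/4$ and even $k\ge2$,
\[
\partial_u^j\check\phi_u(t)\ll\|g\|_{B_0}r^C(1+|t|)^{-4},\qquad\partial_u^j\dot\phi_u(k)\ll\|g\|_{B_0}r^Ck^{-4}.
\]
\end{lem}
\begin{proof}
The Mehler--Sonine integrals give, for $|\Im(t)|<1/2$,
\[
\check\phi(t)=2\int_0^\infty\cos(2tv)\int_0^\infty\cos(x\cosh v)\phi(x)\frac{dx}x\,dv.
\]
One integration by parts in $x$ shows that $\check\phi$ is holomorphic in this strip, and that $\check\phi(t)\ll\int|(\phi(x)/x)'|dx$ for $|\Im(t)|\le1/4$. Since $|J_{k-1}|\le1$, we also have $\dot\phi(k)\ll k\int|\phi(x)|dx/x$.

The operator $(x\,d/dx)^2+x^2$ is symmetric for the measure $dx/x$ and multiplies $J_\nu$ by $\nu^2$. Apply the two bounds above to $\partial_u^j\phi_u$ and to its image under the third power of this operator. The integrals that arise are $O(\|g\|_{B_0}r^C)$, and the lemma follows.
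\end{proof}

Let $\rho_f$ run over the non-trivial zeros of $L(s,f)$. There are $O(\log(NT_f(2+|t|)))$ of them with $|\Im(\rho_f)-t|\le1$. By Lemma \ref{L4}, $\widetilde V_f(\rho_f)\ll\|g\|_{B_0}r^CT_f^{-4}(1+|\rho_f|)^{-4}$. Together with Lemma \ref{L3}, this gives
\begin{equation}\label{conv}
\sum_{f\in\mathcal B}|w_f|\sum_{\rho_f}|\widetilde V_f(\rho_f)|(T_f+|\rho_f|)\ll\|g\|_{B_0}N^C.
\end{equation}

\begin{prop}\label{P}
For $Q\ge2$ and $\varepsilon>0$,
\[
\cK_{r,d}(Q;g)=\sqrt r\sum_{f\in\mathcal B}w_f\sum_{\rho_f}\widetilde V_f(\rho_f)Q^{2\rho_f-1}-\cE_{r,d}(Q;g)+O_\varepsilon(\|g\|_{B_0}N^CQ^\varepsilon).
\]
Moreover $\cE_{r,d}(Q;g)\ll_\varepsilon\|g\|_{B_0}N^CQ^{1/2+\varepsilon}$.
\end{prop}
\begin{proof}
Put $y=Q^2$. For $u=m/y$ we have $g(c/Q,u)=\phi_u(4\pi\sqrt m/(c\sqrt r))$. So Lemma \ref{L3} applies to the sum over $c$ in Lemma \ref{L2}.

A cusp form $f$ contributes
\[
-\frac{\sqrt r}{Q}\,w_f\sum_{(m,N)=1}\Lambda(m)\lambda_f(m)V_f(m/y).
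\]
Write $-L'/L(s,f)=\sum\Lambda_f(m)m^{-s}$. Then $\Lambda_f(p)=\lambda_f(p)\log p$, and the powers of primes dividing $N$ contribute $O(\log2N)$ to $\sum_{y\le m\le2y}|\Lambda_f(m)|$.

For $m=p^2$ with $p\nmid N$, both $\Lambda_f(m)$ and $\Lambda(m)\lambda_f(m)$ are $O((1+|\lambda_f(p)|^2)\log p)$. Here we use the Rankin--Selberg bound $\sum_{n\le x}|\lambda_f(n)|^2\ll x(xNT_f)^\varepsilon$. For $m=p^j$ with $j\ge3$, both are $O(m^{7/64+\varepsilon})$ by \cite{KS}, and $1/3+7/64<1/2$. Hence replacing the last sum by $\sum_m\Lambda_f(m)V_f(m/y)$ causes an error $O(y^{1/2}(yNT_f)^\varepsilon\sup|V_f|)$.

The trivial zeros of $L(s,f)$ have real part at most $1/4$. So the analogue of (\ref{ef}) is
\begin{equation}\label{eff}
\sum_m\Lambda_f(m)V(m/y)=-\sum_{\rho_f}\widetilde V(\rho_f)y^{\rho_f}+O(y^{1/4}\sup|V|).
\end{equation}
This gives the sum over $\rho_f$ in the proposition. The errors are summed over $f$ by Lemmas \ref{L3} and \ref{L4}.

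In the continuous spectrum we insert (\ref{eis}). For prime $m$ the sum over $ab=m$ is $\overline\psi(m)m^{it}+\psi(m)m^{-it}$, and the higher prime powers contribute $O(y^{1/2+\varepsilon})$. By (\ref{ef}) and the Riemann hypothesis for $L(s,\psi)$,
\begin{align*}
\sum_{(m,N)=1}\Lambda(m)\psi(m)m^{-it}V(m/y)={}&\delta_{\psi^*}\,y\int_1^2V(u)(yu)^{-it}du\\
&+O\big(\|V\|_{C^2}\,y^{1/2}\log(N(2+|t|))\big).
\end{align*}
We use this for $(\psi,t)$ and $(\overline\psi,-t)$, with $V(u)=\check\phi_u(t)$. After multiplication by $-\sqrt r/(\pi Q)$, the main terms give $-\cE_{r,d}(Q;g)$. The errors are admissible by Lemma \ref{L4}.

Finally, in (\ref{E}) move the integral containing $(Q^2u)^{it}$ to $\Im(t)=1/4-\varepsilon/2$, and the other one to $\Im(t)=-1/4+\varepsilon/2$. Then (\ref{D}) and Lemma \ref{L4} give the bound for $\cE_{r,d}$.
\end{proof}

\section{Proofs of the theorems}
The next lemma is proved in the Appendix.

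\begin{lem}\label{L5}
Fix $N,M\ge1$, an even integer $k\ge2$, numbers $a,b\in\{0,1\}$, and $t_0\in\mathbb C$ with $|\Im(t_0)|\le1/4$. There is a smooth function $\phi$ on $(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $\phi^{(j)}(x)\ll(x+x^{-1})^{-M}$ for $0\le j\le M$.
\item[(b)] $\dot\phi(k)=b$, and $\dot\phi(l)=0$ for every other even $l\ge2$.
\item[(c)] $\check\phi(t_0)=a$, and $\check\phi(t_f)=0$ for every Maass cusp form $f$ on $\Gamma_0(N)$ with $t_f\ne\pm t_0$.
\end{itemize}
\end{lem}

For such a $\phi$ and a smooth $V$ supported in $[1,2]$, put
\begin{equation}\label{g}
g(x,u)=V(u)\phi(4\pi\sqrt u/x).
\end{equation}
Then $\|g\|_B<\infty$ if $M$ is large in terms of $B$. For $r=1$ we have $\phi_u=V(u)\phi$ and $V_f=\phi[f]V$.

\begin{proof}[Proof of Theorem \ref{T2}]
That (i) implies (ii) follows from Proposition \ref{P} and (\ref{conv}).

Assume (ii), and let $f_0$ be a newform of level dividing $N$. Let $\mathcal F$ be the finite set of $f\in\mathcal B$ of the same type as $f_0$ and with the same weight or Laplace eigenvalue. By Lemma \ref{L5} we can choose $\phi$ with $\phi[f]=1$ on $\mathcal F$ and $\phi[f]=0$ on the rest of $\mathcal B$. Take $g$ as in (\ref{g}). Then (ii), Proposition \ref{P} and (\ref{eff}) give
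\[
R(y):=\sum_{f\in\mathcal F}w_f\sum_m\Lambda_f(m)V(m/y)\ll y^{\theta+\varepsilon}\qquad(y\ge4).
\]
Also $R(y)=0$ for $y\le1$. Therefore
\[
\int_0^\infty R(y)y^{-s-1}dy=-\widetilde V(s)\sum_{f\in\mathcal F}w_f\frac{L'}{L}(s,f)
\]
is holomorphic in $\Re(s)>\theta$.

Let $\Re(s_0)>\theta$, and choose $V$ with $\widetilde V(s_0)\ne0$. The residue at $s_0$ must vanish, so
\[
\sum_{f\in\mathcal F}w_f\operatorname*{ord}_{s=s_0}L(s,f)=0.
\]
Since $r=1$, we have $w_f=|\nu_{f,\infty}(1)|^2\ge0$. The form $f_0$ has non-zero first coefficient and is a linear combination of those $f\in\mathcal F$ whose underlying newform is $f_0$. One of these therefore has $w_f>0$. As every $L(s,f)$ is entire, it follows that $L(s_0,f_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i), and put $\theta=\max(1-\delta,3/4)$. Proposition \ref{P} and (\ref{conv}) give
\[
\cK_{r,d}(Q;g)\ll_\varepsilon\|g\|_{B_0}(rd)^CQ^{2\theta-1+\varepsilon}.
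\]
We use this for the terms $k\le K$ in (\ref{GK}) and obtain
\[
\cG_{r,d}(Q;g)\ll_\varepsilon\|g\|_{B_0}\big((rdK)^CQ^{2\theta-1+\varepsilon}+K^{-1}Q\log Q\big).
\]
Taking $K$ to be a small power of $Q$ proves (ii).

Assume (ii), and let $B=\max(A,B_0)$. For $\|g\|_B<\infty$, (\ref{KG}) gives
\[
\cK_{1,N}(Q;g)\ll_{g,N}K^{4A}Q^{1-\delta'}+K^{-1}Q\log Q.
\]
A suitable $K$ makes this $O_{g,N}(Q^{1-2\delta})$, where $0<\delta\le1/4$ depends only on $A$ and $\delta'$. Since $\cE_{1,N}(Q;g)\ll Q^{1/2+\varepsilon}$, condition (ii) of Theorem \ref{T2} holds with $\theta=1-\delta$ for every $N$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
There is an absolute $c_1>0$ such that $L(s,f)$ has no zero with
\[
\Re(s)\ge1-\frac{c_1}{\log(NT_f(3+|\Im(s)|))}.
\]
This is the classical zero-free region \cite[Chapter 5]{IK}, with the exceptional zero excluded by Hoffstein and Ramakrishnan \cite{HR}.

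Let $H\ge N+2$. In Proposition \ref{P} we use this region when $T_f+|\rho_f|\le H$. By (\ref{conv}), the other terms contribute $O(\|g\|_{B_0}N^CQ/H)$. Hence, for an absolute $c_2>0$,
\[
\cK_{r,d}(Q;g)\ll\|g\|_{B_0}N^C\big(Q^{1-c_2/\log H}+QH^{-1}+Q^{2/3}\big).
\]
For large $Q$, take $H=\exp(\sqrt{\log Q})$ and truncate (\ref{GK}) at a small power of $H$. This proves the first assertion.

For the second, fix a zero $1/2+i\gamma_1$ of $\zeta(s)$. Apply Lemma \ref{L5} with $N=1$, $a=1$, $b=0$ and $t_0=\gamma_1/2+i/4$. The number $t_0$ is neither real nor purely imaginary, so $\phi[f]=0$ for all $f\in\mathcal B$. Choose $V$ with $\widetilde V(1+it_0)\ne0$, define $g$ by (\ref{g}), and put
\[
G(t)=\frac{\check\phi(t)\widetilde V(1+it)}{\zeta(1+2it)\zeta(1-2it)},\qquad\widehat G(v)=\int_{\mathbb R}G(t)e^{itv}dt.
\]
Since $\check\phi$ is even, Proposition \ref{P} becomes
\[
\cK_{1,1}(Q;g)=-\frac2\pi\,Q\,\widehat G(2\log Q)+O(Q^\varepsilon).
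\]
Suppose that the left side is $o(Q^{1/2})$. Then $\widehat G(v)=o(e^{-v/4})$ as $v\to+\infty$. The inversion formula $2\pi G(t)=\int\widehat G(v)e^{-itv}dv$ then holds for $0\le\Im(t)<1/4$, and it gives $G(t_0-i\eta)=o(1/\eta)$ as $\eta\to0^+$. But $G$ has a pole at $t_0$, because $1+2it_0=1/2+i\gamma_1$. This contradiction completes the proof.
\end{proof}

\section{Appendix. Proof of Lemma \ref{L5}}
We use an entire function of finite order that vanishes on the unwanted spectrum. Multipliers of this kind appear in \cite{BLZZ}. Here we must also make the Bessel transform decay at $0$ and at $\infty$.

Fix an integer $J\ge2M+k$. Let $\lambda$ run over the distinct cuspidal Laplace eigenvalues of $\Gamma_0(N)$ other than $1/4+t_0^2$, and put
\[
h_0(t)=e^{-t^4}\prod_\lambda\Big(1-\frac{t^2+1/4}{\lambda}\Big)^2\exp\Big(\frac{2(t^2+1/4)}{\lambda}\Big).
\]
By Weyl's law the product is $O(\exp(|t|^3))$. So $h_0$ is even and entire, non-negative on $\mathbb R$, and $O(e^{-|t|^4/2})$ in each horizontal strip. It does not vanish at $t_0$, nor at $i(l-1)/2$ for even $l\ge2$.

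We claim that there is a polynomial $P$ such that $h(t)=h_0(t)P(t^2)$ satisfies
\begin{gather}
h(t_0)=a,\qquad h\Big(\frac{i(l-1)}2\Big)=\frac{\pi^2b}{k-1}\,\mathbf 1_{l=k}\quad(l=2,4,\dots,2J),\label{c1}\\
\frac1{\pi^2}\int_{\mathbb R}(2it)^{2j}h(t)\,t\tanh(\pi t)\,dt+b(k-1)^{2j}=0\quad(0\le j<J).\label{c2}
\end{gather}
First choose $P_1$ satisfying (\ref{c1}) by Lagrange interpolation. Let $\Pi$ be a non-zero polynomial, non-negative on $\mathbb R$, that vanishes at the squares of the interpolation points. Take $P=P_1+\Pi P_2$ with $\deg P_2<J$. Then (\ref{c2}) is a linear system for the coefficients of $P_2$. Up to non-zero factors in its rows, its matrix is the Gram matrix of $1,t^2,\dots,t^{2J-2}$ for the positive measure $h_0(t)\Pi(t^2)t\tanh(\pi t)dt$. So the system can be solved.

Define
\begin{equation}\label{phi}
\phi(x)=\frac{2i}\pi\int_{\mathbb R}J_{2it}(x)\frac{h(t)t}{\cosh\pi t}\,dt+2\pi b\,i^{-k}J_{k-1}(x).
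\end{equation}

\emph{Decay at $0$.} Move the contour to $\Im(t)=-J$. The pole at $t=-i(l-1)/2$ contributes
\[
-\frac2\pi(l-1)i^{-l}h\Big(\frac{i(l-1)}2\Big)J_{l-1}(x).
\]
By (\ref{c1}), these contributions cancel the last term of (\ref{phi}). On the new contour $\Re(2it)=2J$. The power series of $J_\nu$ then gives $\phi^{(j)}(x)\ll x^{2J-j}$ for $x\le1$.

\emph{Decay at $\infty$.} For $x\ge1$ and complex $\nu$, Hankel's expansion with the error bounds of \cite[Chapter 7]{Ol} reads
\[
J_\nu(x)=\frac1{\sqrt{2\pi x}}\sum_\pm e^{\pm i(x-\nu\pi/2-\pi/4)}\sum_{j<J}\frac{(\pm i)^ja_j(\nu)}{x^j}+O_J\big(e^{C|\nu|^2}x^{-J}\big).
\]
Here $a_j$ is a polynomial of degree $j$ in $\nu^2$. Insert this into (\ref{phi}). The coefficient of $(2\pi x)^{-1/2}e^{\pm i(x-\pi/4)}(\pm i/x)^j$ is
\[
\pm2\pi i\Big(\frac1{\pi^2}\int_{\mathbb R}a_j(2it)h(t)\,t\tanh(\pi t)\,dt+b\,a_j(k-1)\Big),
\]
which vanishes by (\ref{c2}). Thus $\phi(x)\ll x^{-J}$ for $x\ge1$.

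The recurrence $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ shows that every derivative of $\phi$ is bounded on $[1,\infty)$. The Landau--Kolmogorov inequality on $[x,x+1]$ now gives $\phi^{(j)}(x)\ll_jx^{-J/2}$. This proves (a).

\emph{The transforms.} We use the Weber--Schafheitlin integral
\[
\int_0^\infty J_\mu(x)J_\nu(x)\frac{dx}x=\frac2\pi\,\frac{\sin(\pi(\mu-\nu)/2)}{\mu^2-\nu^2}\qquad(\Re(\mu+\nu)>0).
\]
It shows that the last term of (\ref{phi}) contributes $b\,\mathbf 1_{l=k}$ to $\dot\phi(l)$ and nothing to $\check\phi$. The first term contributes to $\dot\phi(l)$ a multiple of
\[
\int_{\mathbb R}\frac{h(t)t}{4t^2+(l-1)^2}\,dt=0.
\]
This proves (b).

For real $\xi$, we move the contour in (\ref{phi}) to $\Im(t)=-1/4$ before integrating over $x$. We obtain
\[
\check\phi(\xi)=-\frac i\pi\int_{\Im(t)=-1/4}\frac{h(t)t}{t^2-\xi^2}\,dt=h(\xi).
\]
The last step uses the residue theorem and the fact that the integrand is odd. By analytic continuation, $\check\phi=h$ in $|\Im(t)|<1/2$. Now (c) follows from (\ref{c1}) and the definition of $h_0$. \qed

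\begin{thebibliography}{99}
\bibitem{AF} L. Alp\"oge and R. Furman, More than two thirds of the zeta zeros are simple and on the critical line, arXiv:2608.13637.
\bibitem{Ba} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis, arXiv:2612.09198.
\bibitem{BLZZ} R. Beuzart-Plessis, Y. Liu, W. Zhang and X. Zhu, Isolation of the cuspidal spectrum, with application to the Gan--Gross--Prasad conjecture, Ann. of Math. 194 (2021).
\bibitem{BHKM} V. Blomer, P. Humphries, R. Khan and M. Milinovich, Motohashi's fourth moment identity with non-archimedean test functions and applications, Compos. Math. 156 (2020).
\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, Critical zeros of Dirichlet $L$-functions, J. Reine Angew. Math. 681 (2013).
\bibitem{CKLT} J. B. Conrey, C.-H. Kwan, Y. Lin and C. L. Turnage-Butterbaugh, Critical zeros and unconditional mean value theorems for twisted PGL(2) and PGL(3) $L$-functions, arXiv:2607.00282.
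\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, Invent. Math. 70 (1982).
\bibitem{Ha} J. L. Hafner, Zeros on the critical line of Dirichlet series attached to certain cusp forms, Math. Ann. 264 (1983).
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, Siegel zeros and cusp forms, Internat. Math. Res. Notices (1995), no. 6.
\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., AMS, 2002.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS, 2004.
\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, Low lying zeros of families of $L$-functions, Publ. Math. IH\'ES 91 (2000).
\bibitem{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, J. Amer. Math. Soc. 16 (2003).
\bibitem{KY} E. M. K{\i}ral and M. P. Young, Kloosterman sums and Fourier coefficients of Eisenstein series, Ramanujan J. 49 (2019).
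\bibitem{Lin} Yu. V. Linnik, On the expression of $L$-series by means of the $\zeta$-function, Dokl. Akad. Nauk SSSR 57 (1947).
\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{So} K. Sono, Zeros of Dirichlet $L$-functions on the critical line, arXiv preprint, May 2021.
\bibitem{Sp} V. G. Sprind\v zuk, The vertical distribution of zeros of the zeta-function and the extended Riemann hypothesis, Acta Arith. 27 (1975).
\bibitem{Xu} Y. Xu, Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments, arXiv:2611.34546.
\end{thebibliography}
\end{document}
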